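\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem 1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Sb}{\overline S}
\newcommand{\Qb}{\overline Q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}

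\title{The integral Chow ring of the generic flag variety of $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral Chow ring of the complete flag variety of a generic torsor under the split simply connected group of type $E_7$, over any field. It coincides with the graded Grothendieck ring, so that Karpenko's conjecture holds for this group. The torsion in every codimension is described by three explicit generating functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split semisimple group with Borel subgroup $B$, let $E$ be a generic $G$-torsor, and put $X=E/B$. The Chow ring of $X$ is generated by divisors, but its relations are hard to find. Karpenko \cite{Ka17b} conjectured that $K$-theory sees all of them: the canonical surjection
\[
\varphi:\CH(X)\to GK(X)
\]
onto the graded ring of the topological filtration of the Grothendieck ring should be an isomorphism.

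The answer depends on the group. It is positive for simple groups of types $A$ and $C$ \cite{Ka17a}, for special orthogonal groups, $G_2$, $F_4$ and simply connected $E_6$ \cite{Ka17b}, and for $\Spin_n$ with $n\le 12$ \cite{Ka18}. It is negative for $\Spin_{17}$ \cite{Ya2} and for many other spin groups \cite{BK,BD}, including $\Spin_{15}$ \cite{PWZ}. For simply connected $E_7$, Garibaldi and Zainoulline \cite{GZ} described the torsion in codimension two and bounded it in codimension three. Yagita studied this case in \cite{Ya1}; further arguments of his at the prime $2$ were withdrawn (see the introduction of \cite{Ya2}). Here we settle it.

\begin{maintheorem}[closed form]
Let $G$ be the split simply connected group of type $E_7$ over an arbitrary field. Then $\varphi$ is an isomorphism. Consequently
\[
\CH(X)\cong \gr\ \frac{\Z[T^*]}{\bigl(\chi_1-\chi_1(1),\ldots,\chi_7-\chi_7(1)\bigr)},
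\]
where $T^*$ is the weight lattice, the $\chi_i$ are the fundamental Weyl characters, and $\gr$ is taken with respect to the powers of the augmentation ideal.
\end{maintheorem}

In other words, the relations among divisors on $X$ are exactly the initial forms of the relations among line bundles. The proof also yields every Chow group. For a list $D$ of positive integers write $[D]=\prod_{d\in D}(1-t^d)/(1-t)$, and set
\begin{gather*}
\Pcal_0=[2,6,8,10,12,14,18],\\
\Pcal_2=[2,3,5,8,9,12,14],\qquad \Pcal_3=[2,4,6,8,10,14,18].
\end{gather*}

\begin{maintheorem}[generating function form]
For every $j$,
\[
\CH^j(X)\cong \Z^{m_{0,j}}\oplus(\Z/4)^{m_{4,j}}\oplus(\Z/2)^{m_{2,j}}\oplus(\Z/3)^{m_{3,j}},
\]
where $\sum m_{0,j}t^j=\Pcal_0$ and
\begin{align*}
\textstyle\sum m_{4,j}t^j&=t^2\,\Pcal_2,\\
\textstyle\sum m_{2,j}t^j&=(t^5+t^7+t^{10}+t^{11}+t^{14}+t^{16})\,\Pcal_2,\\
\textstyle\sum m_{3,j}t^j&=(t^2+t^6)\,\Pcal_3.
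\end{align*}
\end{maintheorem}

At odd primes both statements follow from known results on Rost motives, so the work is at the prime $2$. As in Karpenko's treatment of $\Spin_{11}$ and $\Spin_{12}$ \cite{Ka18}, we consider the Chow ring modulo norms from a quadratic extension. In our case the extension does not split the torsor, and only reduces it to $E_6$. A count of indices shows that the theorem is equivalent to an upper bound on the dimension of this quotient. Following Yagita \cite{Ya1}, we express the relations needed for the bound in terms of Kac's generalized invariants.

These relations have two sources. Most of them come from the subgroup of type $A_1+D_6$, whose first factor provides a conic $C$. The product $C\times X$ is built from the much smaller flag variety of the subgroup, and this restricts the classes pushed forward from it to $X$.

The remaining relation says that the square of the invariant quadratic form is divisible by $2$. To obtain it we pass to the adjoint group. On the Severi--Brauer variety of the Tits algebra we construct a divisor of degree $2$ modulo $4$ on which the $2$-part of the order of the Rost invariant is at most $2$. The $K$-theory of Severi--Brauer varieties, used in the manner of \cite{Ka98}, converts this divisor into the required cycle of codimension four.

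Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:norms} presents the Chow ring modulo norms and reduces Theorem 1 to a bound on its dimension. The relations are computed in Section \ref{sec:rel}, which ends with the proof of the closed form. The generating functions are derived in Section \ref{sec:gf}, and Section \ref{sec:ex} lists some of the groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generic torsors and the index formula}\label{sec:generic}

From now on $G$ is split simply connected of type $E_7$, with split maximal torus $T\subset B$ and Weyl group $W$. Put $S=\operatorname{Sym}T^*$, and let $q\in S^2$ be the invariant quadratic form with value $1$ on coroots. We denote by $P_1$ and $P_7$ the standard maximal parabolic subgroups whose Levi factors have derived groups $\Spin_{12}$ and $E_6$. Here and below $E_6$ is split and simply connected. We write $\Ch=\CH/2$, and $K(X)^{(i)}$ for the topological filtration.

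For any $G$-torsor $E$ over a field, the variety $X=E/B$ has dimension $63$, and there are ring homomorphisms
\[
S\to\CH(X)\xrightarrow{\ \rho\ }\CH(G/B).
\]
The first is given by first Chern classes and the second by extension of scalars. The group $\CH(G/B)$ is free of rank $|W|$, with Poincar\'e polynomial $\Pcal_0$. The cokernel of $\rho$ is finite, and its kernel is the torsion subgroup, which contains $q$. By Panin's theorem \cite{Pa}, extension of scalars identifies $K(X)$ with $K(G/B)=\Z[T^*]/(\chi_i-\chi_i(1))$, and $K(Z\times X)=K(Z)\otimes K(X)$ for smooth projective $Z$.

A \emph{generic} torsor is the generic fiber of the quotient map of a generically free representation $U$. Its flag variety is a localization of $U/B$, so $S\to\CH(X)$ is surjective, by homotopy invariance and excision. The same holds for every split reductive group, and the kernel does not depend on $U$ \cite{Ka17b}.

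For generic $E$ the ring $GK(X)$ is therefore generated in degree one. Hence the topological filtration is the filtration by powers of the augmentation ideal, and $GK(X)$ is a quotient of $S$ independent of the ground field. Relations in $\CH(X)$ specialize from $\Q$ to any other field, so it is enough to prove Theorem 1 over $\Q$ \cite{Ka17b}. All fields below have characteristic zero.

For a homomorphism $f$ with finite kernel and cokernel, put $\iota(f)=|\coker f|/|\ker f|$. This number is multiplicative in compositions and in short exact sequences. The next formula goes back to \cite{Ka95}.

\begin{lemma}\label{lem:index}
Let $E$ be any $G$-torsor, and localize all groups at a prime $p$. If $\CH(X)$ has finite torsion, then $\iota(\rho)=1/|\ker\varphi|$.
\end{lemma}

\begin{proof}
The map $\rho$ is the surjection $\varphi$ followed by $GK(X)\to GK(G/B)=\CH(G/B)$. The second map is the associated graded of the filtered bijection $K(X)\to K(G/B)$, so it has $\iota=1$.
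\end{proof}

\subsection{The split flag variety modulo two}\label{sec:split}

Put $\Sb=S/2$ and
\[
\bb=\ker\bigl(\Sb\to\Ch(G/B)\bigr),\qquad \bb'=\ker\bigl(\Sb\to\Ch(P_1/B)\bigr).
\]
By Kac \cite{Kac}, these ideals are generated by regular sequences of degrees
\[
2,3,5,8,9,12,14\qquad\text{and}\qquad 1,2,3,4,5,6,8
\]
respectively. Moreover
\begin{equation}\label{eq:chG}
\begin{gathered}
\Ch(G)=\F_2[x,y,z]/(x^2,y^2,z^2),\\
\Ch(\Spin_{12})=\F_2[x,y]/(x^2,y^2),\qquad \Ch(E_6)=\F_2[x]/(x^2),
\end{gathered}
\end{equation}
with $x,y,z$ of degrees $3,5,9$. Each of these is the Chow ring of the group as a variety, that is, the ring $\Ch$ of its flag variety modulo divisors.

The ring $\Lambda=\Sb/\bb$ has Poincar\'e polynomial $\Pcal_2$, top degree $46$ and dimension $|W|/8$. Thus any homogeneous lifts of a basis of $\Ch(G)$ form a $\Lambda$-basis of $\Ch(G/B)$. The ring $\Sb/\bb'$ has top degree $22$.

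A homogeneous element of $\bb$ is \emph{indecomposable} if it is not in $\Sb^{>0}\bb$. The symbol $b_i$ always denotes an indecomposable element of degree $i$; any choice of the seven $b_i$ generates $\bb$. For $b\in\bb$, lift $b$ to $S$, divide its image in $\CH(G/B)$ by $2$, and map the result to $\Ch(G)$. This gives a well defined class $\beta(b)$, which is zero for $b\in\Sb^{>0}\bb$. Therefore
\begin{equation}\label{eq:beta}
\beta(b)\neq0\ \Longrightarrow\ b\text{ is indecomposable.}
\end{equation}
The same terminology and criterion apply to $\bb'$ and $\Ch(\Spin_{12})$.

Let $\St^i$ be the Steenrod operation of degree $i$ on $\Sb$ and on $\Ch$ \cite{Br}. We use two computations of Duan and Zhao \cite[Lemma 2.2 and Theorem 1]{DZ}, neither of which depends on the choice of the $b_i$:
\begin{gather}
\St^1b_2\ \text{ and }\ \St^4b_8\ \text{ are indecomposable},\label{eq:steenrod}\\
\beta(b_3)=x,\qquad\beta(b_8)=xy,\qquad\beta(b_{12})=xz.\label{eq:bockstein}
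\end{gather}
In their notation $\beta(b_i)$ is the Bockstein of $\alpha_{2i-1}$. We fix $b_2=q$ and $b_3=\St^1q$, both of which are $W$-invariant.

Let $\partial_i$ be the divided difference operator of the $i$-th simple reflection $w_i$. It acts on $S$, and compatibly on the Chow ring of any flag bundle, as push-pull along the $i$-th $\Pro^1$-fibration. It satisfies
\begin{equation}\label{eq:leibniz}
\partial_i(sm)=\partial_i(s)\,m+w_i(s)\,\partial_i(m),\qquad s\in S.
\end{equation}
Since roots are nonzero in $\Sb$, the $\partial_i$ commute with multiplication by $b_2$ and $b_3$. By Demazure \cite{De73,De74}, an element $s\in\Sb^j$ lies outside $\bb$ if and only if some composite of $j$ operators $\partial_i$ sends it to $1$. The ideal $\bb$ and its powers are stable under the $\partial_i$. The same statements hold for $\bb'$, using only the simple roots of $D_6$.

We call \emph{$E_7$-module} a non-negatively graded $\Sb$-module with operators $\partial_i$ of degree $-1$ satisfying \eqref{eq:leibniz}. A \emph{$D_6$-module} is defined likewise, using only the simple roots of $D_6$.

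\begin{lemma}\label{lem:width}
A nonzero $E_7$-module with lowest degree $j$ is nonzero in degree $j+46$. A nonzero $D_6$-module with lowest degree $j$ is nonzero in degree $j+22$.
\end{lemma}

\begin{proof}
Let $m\ne0$ have lowest degree. Then $\partial_i(sm)=\partial_i(s)m$ for all $s$. Choose $u\notin\bb$ of degree $46$ and a composite $\partial$ with $\partial u=1$. Then $\partial(um)=m$, so $um\neq0$. In the second case use $\bb'$.
\end{proof}

\subsection{Isotropic torsors}\label{sec:iso}

In this subsection $E$ is any $G$-torsor over a field, and $X=E/B$.

\begin{lemma}\label{lem:rational}
If $E$ reduces to $P_1$, then $z$ is in the image of $\CH(X)\to\Ch(G)$. If $E$ reduces to $P_7$, then both $y$ and $z$ are in the image.
\end{lemma}

\begin{proof}
Let $P$ be the parabolic subgroup. The bundle $G\to P\backslash G$ is trivial over each Bruhat cell. Hence the kernel of the surjection $\Ch(G)\to\Ch(P)$ is generated by the image of $\Ch^{>0}(P\backslash G)$. The ring $\Ch(P)$ is $\Ch(\Spin_{12})$ or $\Ch(E_6)$. By \eqref{eq:chG} the classes in question lie in this kernel, and $\Ch(G)$ contains no nonzero products of positive degree classes in degrees $5$ and $9$. So these classes come from $P\backslash G$.

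If $E=E'\times^PG$, there is a morphism $E\to P\backslash G$, so they come from $\CH(E)$. Finally $\CH(X)\to\CH(E)$ is surjective.
\end{proof}

Let $r(E)\in H^3(-,\Q/\Z(2))$ be the Rost invariant. It has order $12$ if $E$ is generic, and it is killed by $6$ if $E$ reduces to $E_6$ \cite{GMS}. By a theorem of Merkurjev and Peyre, in the form \cite[Proposition 3.2]{GZ},
\begin{equation}\label{eq:peyre}
\Tors\CH^2(X)\text{ is cyclic, of the same order as }r(E).
\end{equation}

With $\Z_p$ coefficients, the motive of $X$ is a sum of Tate twists of one indecomposable motive $R_p$ (\cite[Theorem 5.13]{PSZ}, \cite{SZ}). For generic $E$ and $p=2$ the twists are counted by $\Pcal_2$. If $E$ reduces to $E_6$, then either $R_p=\Z_p$, or $p\in\{2,3\}$ and $R_p$ is the Rost motive of a nonzero symbol of degree three \cite[\S7]{PSZ}. By \cite[Theorem RM.10]{KM}, the nonzero Chow groups of such a Rost motive are, with $1\le j\le p-1$,
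\begin{equation}\label{eq:rost}
\CH^0=\Z_p,\qquad \CH^{j(p+1)}=p\Z_p,\qquad \CH^{j(p+1)-p+1}=\Z/p.
\end{equation}
The free groups are written here as subgroups of their values over a splitting field.

\begin{lemma}\label{lem:E6}
If $E$ reduces to $E_6$, then at every prime $\CH(X)$ has finite torsion, $\iota(\rho)=1$, and $\varphi$ is an isomorphism. For arbitrary $E$, the map $\varphi$ is an isomorphism at every odd prime.
\end{lemma}

\begin{proof}
By \eqref{eq:rost}, each Rost motive contributes $p^{p-1}$ to the orders of both the kernel and the cokernel of $\rho$. With Lemma \ref{lem:index} this gives the first statement. Every $G$-torsor reduces to $E_6$ over an extension of degree at most two \cite[\S3]{Ga}. Restriction to that extension is injective on Chow groups at odd primes, which gives the second.
\end{proof}

\section{A presentation of the Chow ring modulo norms}\label{sec:norms}

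Let $H=(\SL_2\times\Spin_{12})/\mu_2\subset G$ be generated by the $\SL_2$ of the highest root and the subgroup $\Spin_{12}\subset P_1$. It contains $T$. The $56$-dimensional representation of $G$ restricts to $H$ as
\begin{equation}\label{eq:56}
V=(V_2\otimes V_{12})\oplus\Sigma,
\end{equation}
where $V_2,V_{12}$ are the standard representations and $\Sigma$ is a half-spin representation.

Every $G$-torsor reduces to the normalizer of $T$, and the Weyl group of $H$ has index $63$ in $W$. So every $G$-torsor reduces to $H$ over an extension of odd degree (compare \cite{Pe}). The same holds for the quotients of $G$ and $H$ by the center $\mu_2$ of $G$.

We recall the geometry of $\Sigma$ from \cite{Ig}. It carries an invariant symplectic form $\langle\ ,\ \rangle$ and an irreducible invariant quartic $d$. Over an algebraically closed field, a spinor with $d(\psi)\ne0$ is the sum $\psi_++\psi_-$ of two pure spinors, unique up to order, and $d(\psi)=\langle\psi_+,\psi_-\rangle^2$. The group $H$ is transitive on the ordered pairs of pure spinors with $\langle\psi_+,\psi_-\rangle=1$. The stabilizer is
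\[
H_0=(\SL_2\times\SL_6)/\mu_2 .
\]
We may take for $\psi_\pm$ vectors of opposite weights $\pm e$ of $V$. The roots orthogonal to $e$ form a system of type $E_6$, so $H_0$ is conjugate to a subgroup of $E_6$.

A square root of $d(\psi)$ orders the pair $\psi_\pm$. Consequently, \emph{if the twist of $\Sigma$ by an $H$-torsor contains a vector $\psi$ with $d(\psi)$ a nonzero square, then the torsor reduces to $H_0$, and the induced $G$-torsor reduces to $E_6$.}

For the rest of the paper $E$ is a generic torsor, $F$ is its field of definition, and $X=E/B$. Put $F'=F(E/H)$. Over $F'$ the torsor $E$ is induced from a generic $H$-torsor $E_H$. Fix a quadratic extension $L/F'$ over which $E_H$ reduces to $H_0$.

Choose a closed point of odd degree $n$ on the smooth variety $E/H$, and a system of local parameters there. Iterated specialization \cite[\S20.3]{Ful}, followed by the norm to $F$, gives a homomorphism
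\[
\tau:\CH(X_{F'})\to\CH(X),\qquad \rho\circ\tau=n\rho .
\]
Each specialization extends a class over a discrete valuation ring and pulls it back to the closed fiber. Therefore $\tau$ is $S$-linear and commutes with the $\partial_i$ and the Steenrod operations. The same construction on $K$-theory preserves the topological filtration, is compatible with $\varphi$, and is multiplication by $n$ on $K(G/B)$.

Define
\[
\sigma=\tau\circ N_{L/F'}:\CH(X_L)_{(2)}\to\CH(X)_{(2)},\qquad \nn=\operatorname{Im}\sigma,\qquad Q=\CH(X)_{(2)}/\nn .
\]
The ideal $\nn$ contains $\sigma(1)=2n$. Thus $Q$ is a quotient of $\Sb$, and it is an $E_7$-module.

\begin{propos}\label{prop:count}
We have $|Q|=2^{|W|}\cdot|\ker\varphi_{(2)}|\cdot|\ker\sigma|$.
\end{propos}

\begin{proof}
We have $\rho\circ\sigma=2n\rho_L$, and $\iota(\rho_L)=1$ by Lemma \ref{lem:E6}. Hence $\iota(\rho)\iota(\sigma)=2^{|W|}$. Now apply Lemma \ref{lem:index}.
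\end{proof}

To prove that $\varphi$ is injective, it remains to show that $\dim Q\le|W|$. The first relations in $Q$ come directly from its definition.

\begin{lemma}\label{lem:norms}
The generators $b_5,b_9,b_{14}$ can be chosen to vanish in $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rational} there are classes $y_L,z_L\in\CH(X_L)$ mapping to $y,z$. Represent $\sigma(y_L)$, $\sigma(z_L)$ and $\sigma(y_Lz_L)$ by elements of $S$. Modulo $2$ these lie in $\bb$, and $\beta$ sends them to $y$, $z$ and $yz$. They are indecomposable by \eqref{eq:beta}.
\end{proof}

\section{Computation of the relations}\label{sec:rel}

In Sections \ref{sec:divisor} and \ref{sec:square} we prove that $q^2=0$ in $\Ch(X)$. In Sections \ref{sec:Y} and \ref{sec:conic} we study the pushforward from a conic, which supplies the other quadratic relations.

\subsection{A divisor on which the Rost invariant drops}\label{sec:divisor}

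The construction uses the quadratic extension attached to a spinor. Garibaldi, Qu\'eguiner-Mathieu and Tignol \cite{GQ,QT} use this extension to study involutions of degree $12$ and their Arason invariants.

View $v\in(V_2\otimes V_{12})^{\oplus3}$ as a linear map $(V_2^\vee)^{\oplus 3}\to V_{12}$. Its sixth exterior power is a vector $\wedge^6v\in\wedge^6V_{12}$. There is an equivariant quadratic map $\Sigma\to\wedge^6V_{12}$, written $\psi\mapsto\psi^2$, which sends a pure spinor to a Pl\"ucker vector of its Lagrangian subspace. Put
\[
\Delta(\psi,v)=\psi^2\wedge(\wedge^6v)\in\wedge^{12}V_{12}\cong\Q .
\]
This function is $H$-invariant. For pure $\psi$, it is the determinant of the $6\times6$ matrix obtained by reducing $v$ modulo the Lagrangian of $\psi$.

By \eqref{eq:56}, the representation $\mathbf V=V^{\oplus3}$ surjects $H$-equivariantly onto the space of pairs $(\psi,v)$. On the open set $\{d(\psi)\ne0\}\subset\mathbf V$ define
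\[
f=\langle\psi_+,\psi_-\rangle\bigl(\Delta(\psi_+,v)-\Delta(\psi_-,v)\bigr).
\]
This expression is symmetric in $\psi_\pm$. So $f$ is an $H$-invariant regular function, homogeneous of degree $2+2+6=10$.

The Lagrangians of $\psi_\pm$ are complementary. For fixed $\psi$, therefore, $f$ is a difference of two determinants in disjoint sets of variables, and this polynomial is irreducible. It follows that $f=d^{m}f_0$, with $m\in\Z$ and $f_0$ an absolutely irreducible $H$-invariant form such that
\begin{equation}\label{eq:degree}
\deg f_0\equiv2\pmod 4 .
\end{equation}
Neither $d$ nor $\Delta(\psi_\pm,v)$ vanishes identically on $\{f_0=0\}$.

Let $\overline E$ be any $H/\mu_2$-torsor over a field. Denote by $X_0$, $\Pi$ and $D\subset\Pi$ the twists by $\overline E$ of $G/B$, of $\Pro(\mathbf V)$ and of $\{f_0=0\}$. Let $\Omega$ be the function field of $D$.

\begin{propos}\label{prop:drop}
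We have $6q=0$ in $\CH^2(X_{0,\Omega})$.
\end{propos}

\begin{proof}
The generic point of $D$ is an equivariant map $\overline E_\Omega\to\Pro(\mathbf V)$. By Hilbert's Theorem 90 it lifts to the $\Gm$-bundle $(\mathbf V\smallsetminus0)/\mu_2$. Pulling back the double cover $\mathbf V\smallsetminus0$ gives an $H$-torsor $E_1$ over $\Omega$ that lifts $\overline E_\Omega$. It comes with a point $(\psi,v)$ of the twisted representation for which
\[
d(\psi)\ne0,\qquad \Delta(\psi_+,v)=\Delta(\psi_-,v)\ne0 .
\]
The common value $\lambda$ of the two determinants is Galois invariant, so $\lambda\in\Omega^\times$.

The $G$-torsor induced by $E_1$ has flag variety $X_{0,\Omega}$. By \eqref{eq:peyre} it suffices to show that $6r(E_1)=0$. If $d(\psi)$ is a square, the torsor reduces to $E_6$ and we are done.

Otherwise put $\Omega'=\Omega(\sqrt{d(\psi)})$. Over $\Omega'$ the pair $(\psi_+,\psi_-/\langle\psi_+,\psi_-\rangle)$ reduces $E_1$ to an $H_0$-torsor. Reducing $v$ modulo the Lagrangian of $\psi_+$ gives an equivariant map from this torsor to $\GL_6$, with determinant $\lambda$. Here $\SL_6$ acts on $\GL_6$ by left multiplication, and $\SL_2$ acts by right multiplication through three diagonal blocks.

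The normal subgroup $\SL_6\subset H_0$ acts freely, with quotient map $\det:\GL_6\to\Gm$. The quotient $H_0/\SL_6=\PGL_2$ acts trivially on $\Gm$. Thus
\[
[\GL_6/H_0]\cong\Gm\times B\PGL_2 .
\]
Our $\Omega'$-point of this stack consists of $\lambda$ and of the torsor induced from $E_1$ by $H\to\PGL_2$. Both are defined over $\Omega$. Hence there is an $H_0$-torsor $E_2$ over $\Omega$ whose induced $H$-torsor is isomorphic to $E_1$ over $\Omega'$.

The Rost invariants of $E_1$ and $E_2$ agree over $\Omega'$, and corestriction gives $2r(E_1)=2r(E_2)$. Since $E_2$ comes from $E_6$, we get $6r(E_1)=6r(E_2)=0$.
\end{proof}

\subsection{The square of the quadratic invariant}\label{sec:square}

We keep the notation of Section \ref{sec:divisor}. Let $E_0$ be the $G/\mu_2$-torsor induced by $\overline E$, and put $\wt G=(G\times\Gm)/\mu_2$. Then $E_0\times(\mathbf V\smallsetminus0)$ is a $\wt G$-torsor over $\Pi$, with flag bundle $\Pi\times X_0$.

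The weights of $\wt G$ are the sums $\omega+mh$, where $h$ is the standard character of $\Gm$, $\omega\in T^*$, and $m$ is even exactly when $\omega$ is in the root lattice. Let $\wt S$ be their symmetric algebra. Over $F_1$, the function field of $X_0$, the variety $\Pi$ is a projective space, and $\omega+mh$ restricts to $m$ times the hyperplane class. We denote that class by $h$ as well.

The cocharacter lattice of $\wt G$ is generated by that of $G\times\Gm$ and by $(\omega_7^\vee,1/2)$, where $\omega_7^\vee$ is the minuscule coweight. Since $q(\omega_7^\vee)=3/4$, the form
\[
\wt q=q+h^2
\]
takes integer values on this lattice. It is therefore a $W$-invariant element of $\wt S^2$.

\begin{lemma}\label{lem:odd}
There is a cycle of codimension four and odd degree on $\Pi_{F_1}$ whose support does not dominate $\Pi$.
\end{lemma}

\begin{proof}
The Brauer class of $\Pi$ is killed by $2$. If its index divides $4$, then $\Pi$ contains a twisted linear subspace of codimension four and we are done. So assume that $8$ divides the index.

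Let $g:\wt D\to\Pi$ be a resolution of singularities of $D$. By Proposition \ref{prop:drop}, the class $6\wt q\in\CH^2(\wt D\times X_0)$ is supported over a divisor of $\wt D$. Over the generic point of any component of that divisor, the Picard group of $X_0$ is generated by lifts $t_1,\ldots,t_7\in\wt S^1$ of the fundamental weights. By excision,
\[
6\wt q=\zeta+\textstyle\sum_i\zeta_it_i,\qquad \zeta\in\CH^2(\wt D),\quad\zeta_i\in\CH^1(\wt D).
\]
Applying $\partial_i$ shows that $\zeta_i$ pulls back to zero on $\wt D\times X_0$. Restricting to the generic point of $X_0$, we obtain $\zeta=6g^*h^2$ in $\CH^2(\wt D_{F_1})$.

Lift $\zeta$ to $\hat\zeta\in K(\wt D)^{(2)}$, and put $\eta=1-[\mathcal O(-1)]\in K(\Pi_{F_1})$. Then $\hat\zeta-6g^*\eta^2$ lies in $K(\wt D_{F_1})^{(3)}$. Hence
\begin{equation}\label{eq:push}
g_*\hat\zeta-6\eta^2g_*[\mathcal O_{\wt D}]=c\,\eta^4+(\text{higher powers of }\eta),
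\end{equation}
where $c$ is the degree of a cycle of codimension four supported on $D_{F_1}$. It remains to show that $c$ is odd.

By \eqref{eq:push}, the coefficient of $\eta^4$ in $g_*\hat\zeta$ is congruent to $c$ modulo $2$. The coefficient of $\eta^3$ is $6\deg D$, which is $4$ modulo $8$ by \eqref{eq:degree}.

On the other hand $g_*\hat\zeta$ comes from $K(\Pi)$. By Quillen \cite[\S8]{Qu}, this group is spanned by the $[\mathcal O(-j)]$ for even $j\ge0$, and by their multiples by the index for odd $j\ge0$. So there are integers $a_j$ with
\[
g_*\hat\zeta\equiv\textstyle\sum_j a_j(2\eta-\eta^2)^j\pmod 8 .
\]
On the right, $\eta^3$ has coefficient $-4a_2+8a_3$, so $a_2$ is odd. The coefficient of $\eta^4$ is $a_2-12a_3+16a_4$, so $c$ is odd.
\end{proof}

\begin{propos}\label{prop:square}
We have $b_2^2=b_3^2=0$ in $\Ch(X)$.
\end{propos}

\begin{proof}
Take for $E_0$ the generic $G/\mu_2$-torsor of a representation $U_0$. The varieties $\Pi$ and $X_0$ are defined over its base field, and $E_0$ reduces to $H/\mu_2$ over an extension of odd degree. Over that extension, take the closure in $\Pi\times X_0$ of the cycle of Lemma \ref{lem:odd}, and then take its norm.

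The resulting class in $\CH^4(\Pi\times X_0)$ vanishes over the generic point of $\Pi$, and has odd degree over the generic point of $X_0$. Since $E_0\times(\mathbf V\smallsetminus0)$ is a localization of the $\wt G$-representation $U_0\oplus\mathbf V$, this class is represented by some $\wt s\in\wt S^4$.

Setting $h=0$ in $\wt s$ gives $s\in S^4$. The representation $U_0\oplus\mathbf V$ of $G$ is generically free, and its generic flag variety is an extension of scalars of the generic fiber of $\Pi\times X_0\to\Pi$. Hence $s=0$ in $\CH(X)$.

Consider the cocharacter $\nu=2\omega_7^\vee$ of $T$. Every weight $\omega+mh$ of $\wt G$ satisfies $\omega(\nu)\equiv m$ modulo $2$. Thus $s(\nu)$ has the parity of the degree above, and is odd.

Now reduce modulo $2$. Since $s\in\bb$, we can write $s=s_2b_2+s_1b_3$ with $s_j\in\Sb^j$. Restriction along $\nu$ commutes with $\St^1$ and sends $b_2$ to a square, so $b_3(\nu)=0$. Hence $s_2\ne0$. The kernel of $\Sb\to\Ch(X)$ is stable under the $\partial_i$, and there are two cases.

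If $s_2\neq b_2$, then $s_2\notin\bb$, and a composite of two operators sends $s$ to $b_2$. So $b_2$ is in the kernel. If $s_2=b_2$, then either $s=b_2^2$, or some $\partial_i$ sends $s$ to $b_3$, which is then in the kernel. In both cases $b_2^2=0$ in $\Ch(X)$. Finally $b_3^2=\St^2(b_2^2)$.
\end{proof}

\subsection{The flag variety of $H$}\label{sec:Y}

We return to the generic $H$-torsor $E_H$ over $F'$. Put
\[
C=E_H/(H\cap P_1),\qquad Y=E_H/(H\cap B).
\]
Then $C$ is a conic, and $Y\to C$ is a fibration with geometric fiber $P_1/B$. In particular $\dim Y=31$. Since $E_H$ is generic, $\Sb\to\Ch(Y)$ is surjective. Let
\[
\dd=\ker\Bigl(\Sb\to\Ch(Y)\big/\bigl(N_{L/F'}\Ch(Y_L)+(b_2)\bigr)\Bigr).
\]
The ring $\Sb/\dd$ is a $D_6$-module which vanishes in degrees above $31$.

\begin{propos}\label{prop:Y}
The ideal $\dd$ contains $b_3$ and all polynomials of degree at least $30$.
\end{propos}

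\begin{proof}
Let $\pm a$ and $\pm\varepsilon_1,\ldots,\pm\varepsilon_6$ be the weights of $V_2$ and $V_{12}$. Put $\gamma=2a$, $u_i=a+\varepsilon_i$ and $e=\frac12\sum\varepsilon_i$. By \eqref{eq:56} these generate $T^*$, with the relation $\sum u_i=2e+3\gamma$. Thus $\Sb=\F_2[u_1,\ldots,u_6,e]$. If $c_j$ is the $j$-th elementary symmetric function of the $u_i$, then $c_1=\gamma$ in $\Sb$.

On $P_1/B$ the $c_j$ are, up to sign, the Chern classes of the tautological Lagrangian bundle. These are divisible by $2$ \cite[\S86]{EKM}. The $c_j$ form a regular sequence, so they can serve as the generators of $\bb'$ in degrees $1$ to $6$. From $q=a^2+\frac12\sum\varepsilon_i^2$ we get $b_2\equiv c_2$ modulo $\gamma$.

The class $\gamma$ is pulled back from $C$, so $\gamma^2\in\dd$. The tensor product of $V_{12}$ with the line of weight $a$ in $V_2$ is a representation of $H\cap P_1$. It defines a vector bundle on the curve $C$, with Chern roots $u_i$ and $\gamma-u_i$ on $Y$. Its eighth Chern class vanishes, and therefore $c_4^2\in\dd+(\gamma)$.

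Over $L(C)$ the torsor $E_H$ reduces to $H_0\cap P_1$. This group is an extension of a split solvable group by $\SL_6$, so the torsor is trivial. Consequently, restriction to the generic fiber $\CH(Y_L)\to\CH(P_1/B)$ is surjective. Lift $x,y,xy\in\Ch(\Spin_{12})$ to $Y_L$ and take norms. By \eqref{eq:beta} we obtain indecomposable elements of $\bb'$, of degrees $3$, $5$ and $8$, which lie in $\dd$. Hence
\begin{equation}\label{eq:bprime}
\bb'\subset\dd+(\gamma,c_4,c_6).
\end{equation}

Since $b_3\in\bb'$, there is $s\in\Sb^2$ with $b_3+s\gamma\in\dd$. If $s\in\bb'$, then $s\in(\gamma,b_2)$, so $s\gamma\in\dd$. If $s\notin\bb'$, some composite of two operators of $D_6$ sends $s$ to $1$. It sends $b_3+s\gamma$ to $\gamma$, because $\gamma$ is invariant under the Weyl group of $D_6$; thus $\gamma\in\dd$. Either way $b_3\in\dd$.

Now consider the $D_6$-module $A=\Sb/(\dd+(\gamma))$. By \eqref{eq:bprime}, $\bb'A$ is generated by $c_4$ and $c_6$. The submodule $(\bb')^2A$ is generated by $c_4c_6$ and $c_6^2$, so it lies in degrees $10$ to $31$. It is zero by Lemma \ref{lem:width}. Thus $\bb'A$ is an $\Sb/\bb'$-module generated in degrees at most $6$, and $A$ vanishes above degree $22+6=28$. As $\gamma^2\in\dd$, the ring $\Sb/\dd$ vanishes above degree $29$.
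\end{proof}

\subsection{The pushforward from the conic}\label{sec:conic}

Let $\pi:C\times X_{F'}\to X_{F'}$ be the projection, and put
\[
\cc=\tau\pi_*\Ch(C\times X_{F'})\subset\Ch(X),\qquad \Qb=Q/b_2Q .
\]
Then $\cc$ is an ideal. By the Riemann--Roch formula for Steenrod operations \cite{Br}, it is stable under the $\St^i$.

\begin{lemma}\label{lem:small}
The image of $\cc$ in $\Qb$ is killed by $b_3$, and it vanishes in degrees above $61$.
\end{lemma}

\begin{proof}
The variety $C\times X_{F'}$ is the bundle over $C$ associated with the action of $H\cap P_1$ on $G/B$. It is stratified by the twists $O_w$ of the orbits $P_1wB/B$, where $w$ runs over the minimal coset representatives. The closed stratum is $Y$.

Each $O_w$ is an affine bundle over $Y$, so its Chow ring is generated by $S$. A reduced word for $w$ gives a Bott--Samelson tower of $\Pro^1$-bundles over $Y$ that maps birationally onto the closure of $O_w$. So the class of this closure is obtained from $[Y]$ by a composite of operators $\partial_i$ \cite{De74}. By excision and \eqref{eq:leibniz}, the group $\Ch(C\times X_{F'})$ is spanned by the classes $\partial(s[Y])$, with $s\in\Sb$ and $\partial$ such a composite.

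Therefore $\cc$ is spanned by the classes $\partial\,\tau\pi_*(s[Y])$. If $s\in\dd$, then $s[Y]$ is a norm from $L$ plus a multiple of $b_2$, so $\tau\pi_*(s[Y])$ vanishes in $\Qb$. This class has degree $32+\deg s$, and $\partial$ commutes with $b_3$ and does not raise degrees. Both statements now follow from Proposition \ref{prop:Y}.
\end{proof}

\begin{lemma}\label{lem:b8}
The generators $b_8$ and $b_{12}$ can be chosen with images in $\cc$.
\end{lemma}

\begin{proof}
By \eqref{eq:steenrod} it is enough to treat $b_8$. Over $F'(C)$ the torsor reduces to $P_1$. By Lemma \ref{lem:rational} there is $\wt z\in\CH^9(C\times X_{F'})$ whose restriction to the generic fiber over $C$ maps to $z$. We claim that any polynomial representing
\[
\xi=\tau\pi_*\wt z\in\CH^8(X)
\]
is an indecomposable element of $\bb$.

The conic $C$ has no rational point. Otherwise $z$ would come from $X_{F'}$, hence by $\tau$ from $X$, and hence from $S^9$, which maps to zero in $\Ch(G)$. So the image of $K(C)$ in $K(\Pro^1)$ is spanned by $1$ and $2[pt]$.

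Lift $\wt z$ to $K(C\times X_{F'})^{(9)}$. Since $K(C\times X_{F'})=K(C)\otimes K(G/B)$, the lift has the form $1\otimes\kappa_0+2[pt]\otimes\kappa_1$. Restriction to the generic fiber shows that $\kappa_0\in K(G/B)^{(9)}$, with leading term mapping to $z$. Applying $\tau\pi_*$ gives a lift $\kappa\in K(X)^{(8)}$ of $\xi$ such that
\begin{equation}\label{eq:kappa}
\kappa\equiv\kappa_0\pmod{2K(G/B)}.
\end{equation}
The graded ring of $K(G/B)/2$ is $\Ch(G/B)$. So \eqref{eq:kappa} shows that $\xi$ vanishes in $\Ch^8(G/B)$.

Suppose that $\xi=2s+\sum_{i<8}s_ib_i$, where we use integral lifts of the $b_i$, and $s,s_i\in S$ have positive degree. Lift each of these polynomials to $K(X)$ by means of $K$-theoretic first Chern classes, and mark the lifts with hats. Then
\[
\kappa=2\hat s+\textstyle\sum\hat s_i\hat b_i+\kappa',\qquad\kappa'\in K(X)^{(9)} .
\]
In $K(G/B)/2$ the element $\hat b_i$ has filtration at least $i+1$. The term of degree nine of $\kappa'$ comes from $\CH^9(X)$, hence from $S^9$. So the term of degree nine of $\kappa$ modulo $2$ lies in the ideal generated by divisors, and maps to zero in $\Ch(G)$. This contradicts \eqref{eq:kappa}.
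\end{proof}

\subsection{A presentation for $\CH(X)$}\label{sec:closed}

Choose $b_5,b_9,b_{14}$ as in Lemma \ref{lem:norms}, and $b_8,b_{12}$ as in Lemma \ref{lem:b8}. The ideal $\bb\Qb$ is generated by $b_3,b_8,b_{12}$. By Proposition \ref{prop:square} and Lemma \ref{lem:small},
\[
b_3^2=b_3b_8=b_3b_{12}=0\quad\text{in }\Qb .
\]
Thus the $E_7$-module $\bb^2\Qb$ is generated by $b_8^2$, $b_8b_{12}$ and $b_{12}^2$. These lie in the image of $\cc$, so by Lemma \ref{lem:small} the module is concentrated in degrees $16$ to $61$. Since $16+46>61$, Lemma \ref{lem:width} gives
\begin{equation}\label{eq:bsquare}
\bb^2\Qb=0 .
\end{equation}

It follows that $\bb\Qb$ is a $\Lambda$-module with three generators, so $\dim\Qb\le4\dim\Lambda$. By Proposition \ref{prop:square}, multiplication by $b_2$ is a surjection $\Qb\to b_2Q$. Hence
\begin{equation}\label{eq:bound}
\dim Q\le2\dim\Qb\le8\dim\Lambda=|W| .
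\end{equation}
By Proposition \ref{prop:count}, the map $\varphi$ is injective at $2$. Lemma \ref{lem:E6} covers the odd primes. Together with Section \ref{sec:generic}, this establishes the closed form of Theorem 1. \qed

\section{Proof of the generating function form of Theorem 1}\label{sec:gf}

By the closed form, $\CH(X)$ is independent of the ground field, so we remain in characteristic zero. The ranks are given by $\Pcal_0$. We treat the odd primes first.

\begin{lemma}\label{lem:three}
The odd torsion of $\CH(X)$ is an $\F_3$-vector space with Poincar\'e polynomial $(t^2+t^6)\Pcal_3$.
\end{lemma}

\begin{proof}
Localize at an odd prime $p$, and let $L_0/F$ be a quadratic extension over which $E$ reduces to $E_6$. The restriction $\CH(X)\to\CH(X_{L_0})$ is injective, and both groups have the same image in $\CH(G/B)$. Both have $\iota(\rho)=1$, so the restriction is an isomorphism.

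By Section \ref{sec:iso} there is no torsion for $p>3$. For $p=3$ there is torsion, by \eqref{eq:peyre}. So the motive of $X_{L_0}$ is a sum of Rost motives, with twists counted by $\Pcal_0/(1+t^4+t^8)=\Pcal_3$. Now apply \eqref{eq:rost}.
\end{proof}

We now localize at $2$. Proposition \ref{prop:count} shows that $\sigma$ is injective and that both inequalities in \eqref{eq:bound} are equalities. In particular $b_2Q$ has Poincar\'e polynomial
\begin{equation}\label{eq:b2Q}
t^2(1+t^3+t^8+t^{12})\,\Pcal_2 .
\end{equation}

The composite of restriction to $L$ with $\sigma$ is multiplication by $2n$, and $\Tors\CH^2(X)=\Z/4$ by \eqref{eq:peyre}. Hence $\CH(X_L)$ has torsion, and the motive of $X_L$ is a sum of Rost motives. By \eqref{eq:rost}, $\Tors\CH(X_L)$ is an $\F_2$-vector space with Poincar\'e polynomial
\begin{equation}\label{eq:torsL}
t^2\,\Pcal_0/(1+t^3)=t^2(1+t^5)(1+t^9)\,\Pcal_2 .
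\end{equation}
Also, the image of $\CH(X_L)$ in $\Ch(G/B)$ has dimension $|W|/2$. It is therefore the free $\Lambda$-module on the images of $1,y_L,z_L,y_Lz_L$.

\begin{lemma}\label{lem:two}
There is an exact sequence
\[
0\to\Tors\CH(X_L)\xrightarrow{\ \sigma\ }\Tors\CH(X)\to b_2Q\to0 .
\]
\end{lemma}

\begin{proof}
Since $\sigma$ is injective, the kernel of $\Tors\CH(X)\to Q$ is $\sigma(\Tors\CH(X_L))$. The image contains $b_2Q$, because $q$ is torsion.

Conversely, let $\alpha$ be a torsion class. It vanishes in $\Ch(G/B)$. By Lemma \ref{lem:norms}, using integral lifts of the $b_i$, we can write
\[
\alpha=s_2q+s_3b_3+s_8b_8+s_{12}b_{12}+\sigma(\alpha').
\]
Apply $\rho$, divide by $2$, and reduce modulo $2$. This gives
\[
\textstyle\sum_{i=3,8,12}s_i\cdot\frac12\rho(b_i)+\rho(\alpha')=0\quad\text{in }\Ch(G/B).
\]
By \eqref{eq:bockstein}, the three classes $\frac12\rho(b_i)$ and the images of $1,y_L,z_L,y_Lz_L$ are part of a $\Lambda$-basis. Hence $s_3,s_8,s_{12}\in\bb$. By \eqref{eq:bsquare}, the class $\alpha$ vanishes in $\Qb$.
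\end{proof}

Adding \eqref{eq:b2Q} and \eqref{eq:torsL}, we find
\[
\sum_j t^j\log_2\bigl|\Tors\CH^j(X)\bigr|=(2t^2+t^5+t^7+t^{10}+t^{11}+t^{14}+t^{16})\,\Pcal_2 .
\]
The motive of $X$ is a sum of twists of $R_2$ counted by $\Pcal_2$. So the torsion of $\CH(R_2)$ has order $4$ in codimension $2$, has order $2$ in codimensions $5,7,10,11,14,16$, and is zero elsewhere. The group of order $4$ is cyclic by \eqref{eq:peyre}. With Lemma \ref{lem:three}, this proves the generating function form of Theorem 1. \qed

\section{Examples in low dimension and codimension}\label{sec:ex}

Table \ref{tab:groups} lists the multiplicities from Theorem 1 at both ends of the range. The relation of Proposition \ref{prop:square} is visible in codimension four: the lattice $q\cdot S^2$ has rank $28$, while $\Tors\CH^4(X)\cong(\Z/12)^{27}$. At the other end, the group of zero-cycles is torsion free, and the group of one-cycles has exactly one nonzero torsion element.

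\begin{table}[ht]
\centering
\begin{tabular}{|c|r|r|r|r|}
\hline
codimension & $\Z$ & $\Z/4$ & $\Z/2$ & $\Z/3$\\
\hline
0 & 1 & 0 & 0 & 0\\
1 & 7 & 0 & 0 & 0\\
2 & 27 & 1 & 0 & 1\\
3 & 77 & 7 & 0 & 7\\
4 & 182 & 27 & 0 & 27\\
5 & 378 & 76 & 1 & 77\\
6 & 713 & 175 & 7 & 182\\
7 & 1247 & 350 & 28 & 378\\
\hline
60 & 77 & 0 & 28 & 7\\
61 & 27 & 0 & 7 & 1\\
62 & 7 & 0 & 1 & 0\\
63 & 1 & 0 & 0 & 0\\
\hline
\end{tabular}
\medskip
\caption{Number of cyclic summands of each type in $\CH^j(X)$.}
\label{tab:groups}
\end{table}

\end{document}
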